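\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HC}{\mathbb{H}^{\mathbb{C}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lla}{\langle\langle}
\newcommand{\rra}{\rangle\rangle}

\begin{document}

\title[A short proof of the spinorial representation of spacelike surfaces]
{A short proof of the spinorial representation of spacelike surfaces
in 4-dimensional Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of P. Bayard, which describes the isometric
immersions of a simply connected Riemannian surface in $\R^{1,3}$, with
prescribed normal bundle and mean curvature vector $\vec H$, by the unit
solutions of $D\varphi=\vec H\cdot\varphi$. The derivative of an arbitrary unit
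spinor field is encoded by two real 1-forms and a bilinear map. One Clifford
product and one application of the Leibniz rule show that the three statements
of the theorem impose the same linear conditions on these tensors. The proof
uses neither the spinorial Gauss formula, nor curvature, nor the fundamental
theorem of submanifolds.
\end{abstract}

\maketitle

\section*{Introduction}

Th. Friedrich showed in \cite{Fr} that the isometric immersions of a simply
connected surface in $\R^3$ correspond to the spinor fields of constant length
which solve a Dirac equation. This description was carried over to the
four-dimensional Riemannian space forms in \cite{BLR1}, to spacelike surfaces in
$\R^{1,3}$ by P. Bayard in \cite{Bay}, and later to Lorentzian surfaces in
$\R^{2,2}$ and in $\R^{1,3}$ in \cite{BP,Pa}. This note gives a simpler proof of
the main theorem of \cite{Bay}.

The data are an oriented Riemannian surface $(M,g)$, a space- and time-oriented
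Lorentzian vector bundle $E\to M$ of rank 2 with a metric connection, and spin
structures on $TM$ and $E$. The twisted spinor bundle
$\Sigma=\Sigma E\otimes\Sigma M$ carries a Dirac operator $D$, a complex-valued
pairing $H$, and a pairing $\lla.,.\rra$ with values in the complex quaternions
$\HC\supset\R^{1,3}$; the definitions are recalled in Section \ref{sec prelim}.
A spinor $\varphi$ is called \emph{unit} if $H(\varphi,\varphi)=1$.

\begin{thm}[{\cite[Theorem 1]{Bay}}]\label{main}
If $M$ is simply connected, then for every $\vec H\in\Gamma(E)$ the three
properties below are equivalent.
\begin{enumerate}
\item Some unit spinor field $\varphi\in\Gamma(\Sigma)$ satisfies
\begin{equation}\label{dirac}
D\varphi=\vec H\cdot\varphi.
\end{equation}
\item For some symmetric bilinear map $B:TM\times TM\to E$ with
$\frac12\tr B=\vec H$, some unit spinor field $\varphi\in\Gamma(\Sigma)$
satisfies
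\begin{equation}\label{killing}
\nabla_X\varphi=-\frac12\sum_{j=2,3}e_j\cdot B(X,e_j)\cdot\varphi
\qquad(X\in TM),
\end{equation}
where $(e_2,e_3)$ denotes an orthonormal basis of $TM$.
\item $(M,g)$ admits an isometric immersion $F$ in $\R^{1,3}$ with normal bundle
$E$ and mean curvature vector $\vec H$.
\end{enumerate}
For $\varphi$ as in {\rm(1)} or {\rm(2)}, the 1-form
\begin{equation}\label{def xi}
\xi(X):=\lla X\cdot\varphi,\varphi\rra
\end{equation}
is $\R^{1,3}$-valued and closed, and $F=\int\xi$ is an immersion as in {\rm(3)}.
Every such immersion arises in this way, after composition, if necessary, with
a fixed element of $O(1,3)$ which adjusts the orientations.
\end{thm}

The word ``symmetric'' does not appear in property (2) as stated in the arXiv
version of \cite{Bay}. It is clearly intended: the map $B$ constructed there is
symmetric, and the hypothesis is explicit in \cite{BP,BLR2,Pa}. We show in
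Section \ref{sec sphere} that the theorem would be false without it.

The proof in \cite{Bay} derives \eqref{killing} from \eqref{dirac} by splitting
$\varphi$ into half-spinors and using a null frame of $E$. It then obtains the
equations of Gauss, Codazzi and Ricci from the spinorial curvature, and treats
the formula $F=\int\xi$ separately. Two simplifications have since been found in
neighbouring settings. Bayard and Patty \cite[Section 2]{BP}, followed by Patty
\cite[Section 3]{Pa}, avoid the half-spinors. Bayard, Lawn and Roth
\cite[Section 4]{BLR2} pass from \eqref{killing} to the immersion without
curvature, in Euclidean spaces of any dimension. The shortest earlier argument
that we know of is obtained by combining these two, and has three parts:
\begin{itemize}
\item[(a)] $\nabla\varphi$ is expanded in an $H$-orthogonal basis, and
\eqref{dirac} is paired with suitable spinors to cancel one coefficient. The
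other coefficients are matched with a map $B$ defined by scalar products of
spinors, whose symmetry and trace are then checked.
\item[(b)] Three computations show that $\xi$ is closed, that it preserves the
second fundamental form, and that it preserves the normal connection.
\item[(c)] For the converse, $\Sigma$ is identified with the restriction of the
ambient spinor bundle, and the spinorial Gauss formula \cite{Ba} is invoked.
\end{itemize}

Here we compute with a unit spinor field on which \emph{no equation is imposed}.
Its derivative is described by two real 1-forms $a,b$ and a bilinear map $B$,
and each of the three properties turns out to say that $a=b=0$ and that $B$ is
symmetric with trace $2\vec H$. Part (a) is replaced by a single product in the
Clifford algebra. The computations in (b) and the Gauss formula in (c) are
replaced by a single derivative of $\xi$, read in both directions. What remains
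is to lift a map through a double covering.

The tools are not new. The quaternionic model and formula \eqref{def xi} come
from \cite{Bay}. Viewing a normalized spinor as a moving frame is classical
\cite{He}; for submanifolds see \cite{BLR2,Zo}. The invertibility of a unit
spinor is used in \cite{Bay,BLR2}, in particular to separate the equations of
Gauss, Codazzi and Ricci. Expressing $D\varphi$ through the components of
$\nabla\varphi$ is an idea found in \cite{Fr}, and is common for $G$-structures
defined by spinors; see for instance \cite{BMM}. Our contribution is the
reduction of the whole theorem to Lemma \ref{key}.

Section \ref{sec prelim} contains the definitions. In Section \ref{sec unit} we
state the lemma and deduce the local form of the theorem. The lemma is proved in
Section \ref{sec lemma}, and the proof of Theorem \ref{main} is completed in
Section \ref{sec rep}. Section \ref{sec sphere} gives the example concerning the
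symmetry of $B$.

\section{Preliminaries}\label{sec prelim}

We follow the conventions of \cite{Bay}. General references are \cite{LM} for
spinors and \cite[Chapter 4]{ON} for submanifolds.

\subsection{Complex quaternions and spinors of $\R^{1,3}$}

The algebra $\HC$ consists of the elements $q=q_0+q_1I+q_2J+q_3K$ with
$q_k\in\C$, where $I,J,K$ are the usual quaternion units. We write
$\overline q=q_0-q_1I-q_2J-q_3K$, and $\hat q$ for the element obtained by
conjugating the four complex coefficients. Thus
$\overline{pq}=\overline q\,\overline p$ and $\widehat{pq}=\hat p\,\hat q$. Set
\begin{equation}\label{def H}
H(p,q):=\sum_{k=0}^3p_kq_k=\frac12\left(p\overline q+q\overline p\right).
\end{equation}
Minkowski space $\R^{1,3}$ is the real span of $(e_0,e_1,e_2,e_3)=(i,I,J,K)$,
and its metric $\langle.,.\rangle$ is the restriction of $H$. The group
$Spin(1,3)=\{q:\ q\overline q=1\}$ is isomorphic to $SL_2(\C)$, and
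\begin{equation}\label{cover}
\Phi:Spin(1,3)\to SO(1,3),\qquad \Phi(q)x=q\,x\,\hat q^{-1},
\end{equation}
is the classical double covering, with kernel $\{\pm1\}$, of the identity
component $SO(1,3)$ of the Lorentz group.

The Clifford algebra $Cl(1,3)$, with the convention
$x\cdot y+y\cdot x=-2\langle x,y\rangle$, is realized by sending $x\in\R^{1,3}$
to $\left(\begin{smallmatrix}0&x\\ \hat x&0\end{smallmatrix}\right)$. Its even
and its odd elements are then the matrices
$$T=\begin{pmatrix}t&0\\0&\hat t\end{pmatrix}\qquad\text{and}\qquad
T=\begin{pmatrix}0&t\\ \hat t&0\end{pmatrix},\qquad t\in\HC.$$
In both cases we put $[T]:=t$. They act on the spinor space $\HC$ by
$q\mapsto tq$ and $q\mapsto t\hat q$ respectively. The six products
$e_k\cdot e_l$, $k<l$, correspond up to sign to $iI,iJ,iK,I,J,K$. Hence
\begin{equation}\label{bivector}
\text{an even element $T$ is a bivector if and only if }\ \overline{[T]}=-[T].
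\end{equation}

\subsection{The twisted spinor bundle}

Let $V:=E\oplus TM$. We denote by $\nabla$ the connections induced on $V$,
$Cl(V)$ and $\Sigma$ by the connection of $E$ and the Levi-Civita connection.
From now on $(e_0,e_1)$ and $(e_2,e_3)$ are positively oriented orthonormal
frames of $E$ and $TM$, with $e_0$ timelike and future-directed. The bundle
$Cl(V)=Cl(E)\hat\otimes Cl(TM)$ acts on $\Sigma=\Sigma E\otimes\Sigma M$, and
$$D\varphi:=e_2\cdot\nabla_{e_2}\varphi+e_3\cdot\nabla_{e_3}\varphi.$$

The model fibre of $\Sigma$ is a complex $Cl(1,3)$-module of dimension 4. So is
$\HC$, with right multiplication by $I$ as complex structure. These modules are
isomorphic because $Cl(1,3)\otimes\C\simeq M_4(\C)$, and we identify them. Thus
$\Sigma$ is associated to the fibre product $\tilde Q$ of the two spin
structures, whose group $Spin(1,1)\times Spin(2)$ acts on $\HC$ through left
multiplication by elements of $Spin(1,3)$.

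In a frame of $\tilde Q$, a spinor $\psi$ and an even or odd element
$T\in Cl(V)$ have coordinates $[\psi],[T]\in\HC$, and
\begin{equation}\label{action}
[T\cdot\psi]=[T][\psi]\quad(T\text{ even}),\qquad
[T\cdot\psi]=[T]\widehat{[\psi]}\quad(T\text{ odd}).
\end{equation}
The pairings
$$H(\psi,\psi'):=H([\psi],[\psi'])\qquad\text{and}\qquad
\lla\psi,\psi'\rra:=\overline{[\psi']}\,[\psi]$$
do not depend on the frame. They satisfy the Leibniz rule, as does the Clifford
action: all three come from equivariant bilinear maps of the model fibres, and
all the covariant derivatives come from one connection on $\tilde Q$.

\subsection{Immersions with prescribed normal bundle}

Let $\partial$ denote the ordinary derivative of $\R^{1,3}$-valued functions. An
isometric immersion $F:M\to\R^{1,3}$ satisfies the classical Gauss formula
\begin{equation}\label{gauss}
\partial_X\,dF(Y)=dF(\nabla_XY)+B_F(X,Y),
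\end{equation}
where the second fundamental form $B_F$ is symmetric and normal. We say that $F$
has \emph{normal bundle $E$ and mean curvature vector $\vec H$} if there is a
bundle isometry $\iota$ from $E$ onto the normal bundle of $F$ such that
\begin{equation}\label{normal}
\big(\partial_X\,\iota(\nu)\big)^\perp=\iota(\nabla_X\nu)
\quad\text{for all }\nu\in\Gamma(E),\qquad
\tfrac12\tr B_F=\iota(\vec H).
\end{equation}

\section{Unit spinor fields and the three equations}\label{sec unit}

Let $\varphi$ be any unit spinor field. In this section and the next, $M$ need
not be simply connected. The coordinate $q=[\varphi]$ belongs to $Spin(1,3)$,
and this has two immediate consequences. First, $q$ is invertible, so by
\eqref{action}
\begin{equation}\label{free}
T\mapsto T\cdot\varphi\ \text{ maps both }Cl^{even}(V)\text{ and }Cl^{odd}(V)
\text{ isomorphically onto }\Sigma.
\end{equation}
Second, if we use \eqref{def xi} to define $\xi(Z)$ for all $Z\in V$, then
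\begin{equation}\label{isometry}
\xi(Z)=\overline q\,[Z]\,\hat q=\Phi(q)^{-1}[Z],
\end{equation}
so $\xi$ maps each fibre of $V$ isometrically onto $\R^{1,3}$.

Let $R$ be the automorphism of $V$ given by $Re_0=e_1$, $Re_1=e_0$, $Re_2=-e_3$
and $Re_3=e_2$. Like $e_0\cdot e_1$ and $e_2\cdot e_3$, it does not depend on
the frame.

\begin{lem}\label{key}
There are unique real 1-forms $a,b$ and a unique bilinear map
$B:TM\times TM\to E$ such that $\nabla_X\varphi=\eta(X)\cdot\varphi$ with
\begin{equation}\label{eta}
2\eta(X)=a(X)\,e_0\cdot e_1+b(X)\,e_2\cdot e_3-\sum_{j=2,3}e_j\cdot B(X,e_j).
\end{equation}
Writing $a_j=a(e_j)$, $b_j=b(e_j)$ and $B_{jk}=B(e_j,e_k)$, we have
$2D\varphi=P\cdot\varphi$ with
\begin{equation}\label{P}
P=\tr B+(b_3e_2-b_2e_3)+(a_2e_2+a_3e_3)\cdot e_0\cdot e_1
-e_2\cdot e_3\cdot(B_{23}-B_{32}).
\end{equation}
Moreover, for $X,Y\in\Gamma(TM)$ and $\nu\in\Gamma(E)$,
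\begin{align}
\partial_X\,\xi(Y)&=\xi\Big(\nabla_XY+b(X)RY+B(X,Y)\Big),\label{dT}\\
\partial_X\,\xi(\nu)&=\xi\Big(\nabla_X\nu+a(X)R\nu
-\sum_{j=2,3}\langle B(X,e_j),\nu\rangle e_j\Big).\label{dN}
\end{align}
\end{lem}

We prove the lemma in Section \ref{sec lemma}. It gives the following local form
of Theorem \ref{main}.

\begin{thm}\label{local}
Let $\varphi$ be a unit spinor field, with tensors $a,b,B$ as in Lemma
\ref{key}, and let $\vec H\in\Gamma(E)$. The condition
\begin{equation}\label{star}
a=b=0,\qquad B\text{ is symmetric},\qquad \tfrac12\tr B=\vec H\tag{$*$}
\end{equation}
is equivalent to each of the following.
\begin{itemize}
\item[(i)] $\varphi$ solves \eqref{dirac}.
\item[(ii)] $\varphi$ solves \eqref{killing} for some symmetric bilinear map
with trace $2\vec H$.
\item[(iii)] $\xi_{|TM}$ is closed, and its local primitives are isometric
immersions with normal bundle $E$ and mean curvature vector $\vec H$, for
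$\iota=\xi_{|E}$.
\end{itemize}
In that case the second fundamental form of these immersions is $\xi\circ B$.
\end{thm}

\begin{proof}
(i) By \eqref{free}, equation \eqref{dirac} means that $P=2\vec H$. The four
terms of \eqref{P} lie, in order, in the four summands of
$$Cl^{odd}(V)=E\ \oplus\ TM\ \oplus\ (TM\cdot e_0\cdot e_1)\ \oplus\
(e_2\cdot e_3\cdot E).$$
So $P=2\vec H$ if and only if the first term is $2\vec H$ and the other three
vanish. This is \eqref{star}.

(ii) This restates \eqref{star}, by the uniqueness of $a$, $b$ and $B$.

(iii) Assume \eqref{star}. Since $\nabla$ is torsion-free on $TM$, \eqref{dT}
gives
$$d\xi(X,Y)=\xi\big(B(X,Y)-B(Y,X)\big)=0.$$
Thus, in proving either implication, we may suppose that $\xi_{|TM}=dF$ locally.
By \eqref{isometry}, $F$ is an isometric immersion and $\iota=\xi_{|E}$ is an
isometry onto its normal bundle. Comparing the tangent and the normal parts of
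\eqref{dT} and \eqref{gauss}, we get $b=0$ and $B_F=\xi\circ B$; in particular
$B$ is symmetric. By \eqref{dN}, the first condition in \eqref{normal} is
$a=0$. The second one is $\frac12\tr B=\vec H$. Hence \eqref{normal} holds if
and only if \eqref{star} does.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{sec lemma}

By \eqref{free}, there is a unique 1-form $\eta$ with values in $Cl^{even}(V)$
such that $\nabla_X\varphi=\eta(X)\cdot\varphi$, namely
$[\eta(X)]=[\nabla_X\varphi]\,\overline q$. Differentiating
$H(\varphi,\varphi)=1$ and using \eqref{def H}, we find
\begin{equation}\label{skew}
0=2H(\nabla_X\varphi,\varphi)=[\eta(X)]+\overline{[\eta(X)]}.
\end{equation}
So $\eta(X)$ is a bivector by \eqref{bivector}, and \eqref{eta} is its
decomposition in
$$\Lambda^2V=\R\,e_0\cdot e_1\ \oplus\ \R\,e_2\cdot e_3\ \oplus\
(e_2\cdot E)\ \oplus\ (e_3\cdot E).$$
This defines $a$, $b$ and $B$ uniquely. They are globally defined, since the sum
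in \eqref{eta} is a trace and does not depend on the frame.

Next, $2D\varphi=P\cdot\varphi$ with
$P=2e_2\cdot\eta(e_2)+2e_3\cdot\eta(e_3)$. Substituting \eqref{eta} gives
$$P=\sum_ka_k\,e_k\cdot e_0\cdot e_1+\sum_kb_k\,e_k\cdot e_2\cdot e_3
-\sum_{k,j}e_k\cdot e_j\cdot B_{kj}\qquad(j,k\in\{2,3\}).$$
This is \eqref{P}, because $e_2\cdot e_2=e_3\cdot e_3=-1$ and
$e_3\cdot e_2=-e_2\cdot e_3$.

Finally, \eqref{skew} shows that
$\lla\psi,\eta(X)\cdot\varphi\rra=-\lla\eta(X)\cdot\psi,\varphi\rra$ for every
spinor $\psi$. For $Z\in\Gamma(V)$, the Leibniz rule applied to
$\xi(Z)=\lla Z\cdot\varphi,\varphi\rra$ therefore reads
\begin{equation}\label{leibniz}
\partial_X\,\xi(Z)=
\lla\big(\nabla_XZ+Z\cdot\eta(X)-\eta(X)\cdot Z\big)\cdot\varphi,\varphi\rra.
\end{equation}
For $u,v\in V$, the Clifford relation gives
$$\tfrac12\,(Z\cdot u\cdot v-u\cdot v\cdot Z)
=\langle Z,v\rangle u-\langle Z,u\rangle v.$$
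We apply this to each term of \eqref{eta}, with $Z=\nu+Y\in E\oplus TM$, and
obtain
$$Z\cdot\eta(X)-\eta(X)\cdot Z=a(X)R\nu+b(X)RY+B(X,Y)
-\sum_{j=2,3}\langle B(X,e_j),\nu\rangle e_j.$$
Inserting this in \eqref{leibniz} yields \eqref{dT} and \eqref{dN}. \qed

\section{The Weierstrass representation}\label{sec rep}

It remains to integrate $\xi$, and to see that every immersion comes from a unit
spinor field. Only these two steps use that $M$ is simply connected.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{local}, properties (1) and (2) are equivalent, with the same
$\varphi$. For such a $\varphi$, the form $\xi_{|TM}$ is $\R^{1,3}$-valued and
closed. It has a global primitive $F$, which satisfies property (3) by
Theorem \ref{local}.

Conversely, let $F$ be as in property (3), with $\iota$ as in \eqref{normal}. The
map $\zeta:=\iota\oplus dF:V\to\R^{1,3}$ is an isometry on each fibre. Let
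$A\in O(1,3)$ be its matrix in a frame $(e_0,e_1,e_2,e_3)$. The bundle of these
oriented frames is connected, so $A$ stays in one component of $O(1,3)$.
Composing $F$ and $\iota$ with a fixed element of $O(1,3)$ preserves
\eqref{normal}, so we may assume that this component is $SO(1,3)$.

By \eqref{isometry}, a unit spinor $\varphi\in\Sigma_m$ satisfies $\xi=\zeta$ on
$V_m$ if and only if
$$\Phi([\varphi])=A^{-1}.$$
Reading this equation in local sections of $\tilde Q$ and using the double
covering \eqref{cover}, we see that these spinors form a two-sheeted covering of
$M$. As $M$ is simply connected, the covering has a smooth global section
$\varphi$, unique up to sign. This unit spinor field has $\xi_{|TM}=dF$ and
$\xi_{|E}=\iota$. It thus satisfies (iii) in Theorem \ref{local}, and hence also
(i) and (ii). This proves properties (1) and (2), together with $F=\int\xi$.
\end{proof}

\section{The round sphere and the symmetry of $B$}\label{sec sphere}

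This section is not used in the proof. It shows that the symmetry of $B$ must be
part of property (2). The example is a twisted version of the skew Killing
spinors studied by Habib and Roth \cite{HR}.

\begin{prop}
Let $M$ be the unit sphere of $\R^3\subset\R^{1,3}$ and let $E$ be its normal
bundle. Then \eqref{killing} has a unit solution for a skew-symmetric, hence
trace-free, map $B$. However, $M$ has no isometric immersion in $\R^{1,3}$ with
$\vec H=0$.
\end{prop}

\begin{proof}
Let $e_0$ be the future unit normal of $\R^3$ and $e_1$ the inner unit normal of
$M$ in $\R^3$, and orient $M$ so that $(e_0,e_1,e_2,e_3)$ is positive. The second
fundamental form of $M$ is $\langle X,Y\rangle e_1$. By Theorems \ref{main} and
\ref{local}, there is a unit spinor field with
$\nabla_X\varphi=-\frac12X\cdot e_1\cdot\varphi$.

The section $u=(1-e_2\cdot e_3)/\sqrt2$ of $Cl(V)$ is parallel, and
$[u]\in Spin(1,3)$. It commutes with $e_1$, and $u\cdot X=RX\cdot u$ for
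$X\in TM$. So $\varphi'=u\cdot\varphi$ is a unit spinor field with
$$\nabla_X\varphi'=-\tfrac12\,RX\cdot e_1\cdot\varphi'.$$
This is \eqref{killing} for the skew-symmetric map
$B(X,Y)=\langle RX,Y\rangle e_1$.

On the other hand, taking the trace of \eqref{gauss} shows that the coordinates
of an isometric immersion with $\vec H=0$ are harmonic. On the sphere they would
be constant, which is impossible.
\end{proof}

\end{document}
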